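\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Mb}{\operatorname{Mb}}
\newcommand{\Mn}{\operatorname{Mn}}
\newcommand{\can}{\xi_{can}}

\begin{document}

\title{Support norm, Heegaard genus and Milnor open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every closed contact $3$-manifold $(Y,\xi)$, the connected sum of $n$ copies of $\xi$ has support norm $n\Hg(Y)+o(n)$, where $\Hg$ is the Heegaard genus. We also settle a conjecture of Bhupal and Ozbagci on lens spaces. Milnor open books do realize the binding number, but they miss the support norm by a factor which tends to infinity with the Milnor norm.
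\end{abstract}

\maketitle

\section{Introduction}

A contact structure $\xi$ on a closed, connected, oriented $3$-manifold $Y$ is supported by many open books \cite{gi2}, and it is natural to look for the smallest. Etnyre and Ozbagci \cite{eo} introduced three measures of size. The support genus $\sg(\xi)$ is the least genus of a page, the binding number $\bn(\xi)$ is the least number of binding components in that genus, and the support norm $\sn(\xi)$ is the least value of $-\chi$ of a page. For the canonical contact structure $\can$ on the link of a normal surface singularity, the last two minima taken over Milnor open books alone are denoted by $\Mb(\can)$ and $\Mn(\can)$.

Bhupal and Ozbagci \cite{bo} compared the support norm with one bound coming from topology and one coming from complex geometry:
\[
\Hg(Y)-1\le \sn(\xi),\qquad \sn(\can)\le \Mn(\can).
\]
They found small Seifert fibred links on which the second bound can be roughly halved. For lens spaces they conjectured that $\bn(\can)=\Mb(\can)$ and $\sn(\can)=\Mn(\can)$.

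Our main result says that the topological bound is asymptotically exact for \emph{every} contact structure. Write $n\xi$ for the connected sum of $n$ copies of $\xi$. In Theorem~\ref{main} we prove that
\[
\lim_{n\to\infty}\frac{\sn(n\xi)}{n}=\Hg(Y).
\]
So the growth rate of the support norm does not depend on the contact structure. In particular, no invariant that is additive under connected sum can give a better lower bound for $\sn+1$ than the Heegaard genus.

The same construction shows that the complex bound is far from exact. For all lens spaces, and for all small Seifert fibred links of rational singularities, Theorem~\ref{norm} gives
\[
\sn(\can)/\Mn(\can)\longrightarrow 0\quad\text{as}\quad \Mn(\can)\to\infty .
\]
On $L(p,1)$, where $\Mn(\can)=p-2$, we obtain $\sn(\can)=O(p^{2/3})$. Thus the second half of the conjecture is false. The first half is true, and holds whenever $\can$ is planar (Theorem~\ref{binding}). Together these results show that $2\sg+\bn-2-\sn$ can be arbitrarily large, which answers a question of Baldwin and Etnyre \cite{be}.

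That this difference can be positive was shown in \cite{be} for overtwisted structures, and by Etg\"u and Lekili \cite{el} for tight ones. Ozbagci \cite{oz} used overtwisted structures to show that $\sn+1$ is not additive. The preprint \cite{add} states that it is additive for tight structures. Theorem~\ref{main} contradicts that statement, so in Example~\ref{small} we give a counterexample that can be checked independently of the rest of the paper. Orbegozo Rodriguez and Stenhede \cite{os} recently proved that the support genus of a connected sum is at most the larger of the support genera of the summands. Farkas \cite{fa} computed the binding number of $\can$ on $L(p,1)$ for $p\neq4$. Our Theorem~\ref{binding} extends this computation and is a short deduction from \cite{we,ggp}.

The idea of the construction is as follows. Stabilizing a Legendrian knot on a page ordinarily costs one Hopf band. We let $r$ unrelated stabilizations use the same Hopf band. This links them, but the linking disappears if the $r$ strands are also made to cross one another on the page. The crossings require an auxiliary surface of large genus. However, this surface does not become entangled with the strands, so it can be used any number of times and is paid for only once. There are analogies with mass production of Boolean circuits \cite{uh} and with catalytic computation \cite{cat}, although we use no result from these subjects.

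Section~\ref{sharing} contains the construction. In Section~\ref{heegaard} we show that, starting from a Heegaard splitting, contact structures can be built by operations to which it applies. The remaining sections give the applications.

\section{Open books and contact structures}

We put $b(\xi)=\sn(\xi)+1$. This is the least first Betti number of a page. The right-handed Dehn twist about $\gamma$ is denoted by $\tau_\gamma$. Pages are parametrized by a \emph{time} $t\in\mathbb R/\mathbb Z$, directed so that twists on later pages are written further to the right in the monodromy. We use the following standard facts; see \cite{et,eo}.

\begin{itemize}
\item[(O1)] Finitely many homologically nontrivial simple closed curves on distinct pages can be made Legendrian, with contact framing equal to the page framing. Contact $(\mp1)$-surgery on such a curve $\gamma$ inserts $\tau_\gamma^{\pm1}$ in the monodromy at the time of $\gamma$.
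\item[(O2)] A Murasugi sum of open books supports the contact connected sum \cite{to}. In particular $b(\xi\#\xi')\le b(\xi)+b(\xi')$.
\item[(O3)] Making a hole near the boundary of the page and adding a right-handed twist about it is a positive stabilization. Pushing a Legendrian arc of the page across this hole stabilizes the arc. The two sides of the arc give the two signs of stabilization.
\item[(O4)] A product of right-handed twists about homologically nontrivial curves $\gamma_j$ defines a Lefschetz fibration $X$, which is a Stein filling. The group $H_2(X)$ consists of the relations $\sum n_j[\gamma_j]=0$ in the first homology of the page. On such a class $c_1(X)$ takes the value $\sum n_jw(\gamma_j)$, where $w$ is the winding number with respect to any nonsingular vector field on the page.
\end{itemize}

We need a way to keep track of the holes that serve only to stabilize.

\begin{Def}
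Let $\Sigma$ be a compact, connected, oriented surface with boundary. A \emph{word} on $\Sigma$ is a finite list of homologically nontrivial simple closed curves, with signs and with distinct times in $(0,1)$. A \emph{gate} is a properly embedded arc with a chosen endpoint, together with a division of the curves meeting it into \emph{early} and \emph{late} ones. A \emph{gated word} is a word with finitely many disjoint gates.

A gated word with gates $a_1,\dots,a_\ell$ is \emph{staged} if each curve has a stage in $\{0,\dots,\ell\}$, nondecreasing in time, and a curve meeting $a_k$ is late there exactly when its stage is at least $k$.
\end{Def}

A gated word defines an open book. On each gate make a small hole, between the chosen endpoint and all the curves. Push every late strand along the gate and across this hole. The monodromy is the product of the signed twists about the resulting curves, in order of time, and of one right-handed twist about each hole. We place the latter twists at time $0$. Each gate raises the first Betti number of the page by one.

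\section{Sharing Hopf bands}\label{sharing}

Suppose that a gated word on $\Sigma$ has the following structure.

\begin{itemize}
\item[(S1)] The surface $\Sigma$ is a disc $T$ with bands attached, and $T=T_0\cup T_1\cup\dots\cup T_n$. Here $T_0$ is a disc and the \emph{branches} $T_1,\dots,T_n$ are disjoint discs, each meeting $T_0$ in one boundary arc, its \emph{root}. All gates lie in branches. With their roots, gates, chosen endpoints and feet of bands, the branches are oriented copies of one disc $B$ having $\ell$ gates.
\item[(S2)] The branches are divided into \emph{teams}, each indexed by the same finite set $I$. The teams are assigned disjoint intervals of time. Each curve meets at most one branch, and if it meets one, its time lies in the interval of that branch's team.
\item[(S3)] For each $k=1,\dots,\ell$, the set $I$ is partitioned into ordered $r$-tuples, called \emph{$k$-tuples of branches}, or briefly \emph{$k$-cliques}. In every team, every $k$-clique $(i_1,\dots,i_r)$ satisfies
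\begin{equation}\label{order}
E_k(i_1)<\dots<E_k(i_r)<L_k(i_1)<\dots<L_k(i_r).
\end{equation}
Here $E_k(i)$ and $L_k(i)$ are intervals containing the times of the early and of the late curves at the $k$th gate of branch $i$.
\end{itemize}

We construct a second open book, which we call the \emph{shared} one.

Take copies $B_i$ of $B$, for $i\in I$. For each $k$ and each $k$-clique $(i_1,\dots,i_r)$, remove a thin strip about the $k$th gate from each of $B_{i_1},\dots,B_{i_r}$, and insert a single rectangle $Q$ as follows. Glue the $r$ edges on the root side to disjoint intervals on the left side of $Q$, in the order $i_1,\dots,i_r$. Glue the other $r$ edges to the right side of $Q$ in the opposite order. All gluings respect orientations. The removed strips are thus replaced by $r$ strips in $Q$, any two of which cross once.

The order on the left side can be read upwards or downwards. We choose it so that the cores of the strips, placed in $Q\times(0,1)$ at heights increasing from $i_1$ to $i_r$, form a \emph{right-handed} half twist. The chosen endpoints of the $r$ gates all point towards the same side of $Q$, which we call its top.

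Let $B_I$ be the resulting surface. Join $T_0$ to $B_I$ by $n$ new strips, one for each branch, running from the root of that branch in $\partial T_0$ to the root of the corresponding $B_i$. This gives a connected surface $K$. Attach the bands of $\Sigma$ to $K$, and call the result $\Sigma^\sharp$. In both steps, different teams use disjoint subarcs of the roots and feet in $\partial B_I$. There is an orientation preserving immersion $\Sigma\to\Sigma^\sharp$ that takes the $i$th branch of every team to $B_i$ together with the connecting strip of that branch. By (S2) it embeds each curve of the word.

Near the top of each rectangle $Q$, make one hole for each team, the holes lying side by side. Push all the late strands of that team in $Q$ across its hole. Let $P^\sharp$ be the resulting page, and let $\gamma^\sharp$ be the curve obtained from a curve $\gamma$ of the word. Fix a monodromy $\psi$ on $K$, supported away from a collar containing the holes, that is obtained from the disc by successive positive stabilizations. The monodromy of the shared open book consists of $\psi$ and the right-handed twists about the holes, all at time $0$, and the twists about the curves $\gamma^\sharp$ with their original signs and times.

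Let $W$ and $W^\sharp$ be the Lefschetz fibrations defined by the twists at time $0$ alone, for the original and the shared open book respectively. Each is a $4$-ball with one $1$-handle for each band of $\Sigma$. The curves of the word, with their page framings, form framed links $\mathcal L\subset\partial W$ and $\mathcal L^\sharp\subset\partial W^\sharp$.

\begin{Prop}\label{share}
We have
\begin{equation}\label{count}
b_1(P^\sharp)\le b_1(\Sigma)+n+\frac{n\ell}{r}+\ell\,|I| .
\end{equation}
There is an orientation preserving diffeomorphism $W\to W^\sharp$ that carries $\mathcal L$ to $\mathcal L^\sharp$, component by component and preserving framings. If all signs are positive, the induced diffeomorphism $X\to X^\sharp$ of the full Lefschetz fibrations preserves the values of $c_1$ on $H_2$.
\end{Prop}

\begin{proof}
We have $\chi(B_I)=|I|-\ell|I|(1-1/r)$ and $\chi(K)=1+\chi(B_I)-n$, so $b_1(K)\le n+\ell|I|$. There are $b_1(\Sigma)$ bands and $n\ell/r$ holes. This proves \eqref{count}.

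\emph{The two diagrams.} The open books $(T,\mathrm{id})$ and $(K,\psi)$ bound Lefschetz fibrations on the $4$-ball. So we may draw the Kirby diagram of $(W,\mathcal L)$ in $T\times(0,1)\subset S^3$ and that of $(W^\sharp,\mathcal L^\sharp)$ in $K\times(0,1)\subset S^3$. Each curve is drawn at the height given by its time, and each foot of a band is an attaching ball. A hole and the twist about it form a cancelling pair of handles. Cancelling them puts one left-handed full twist in the framed strands that pass between the hole and the boundary.

The first diagram therefore has a full twist in the late strands of each gate. The second has, for each team and each rectangle, a single full twist in the late strands of all $r$ gates. Away from $T_0$, different teams lie at disjoint ranges of height. We shrink their attaching balls into these ranges and treat one team at a time.

\emph{The diagram over a rectangle.} Number the strips in $Q$ by $1,\dots,r$, in the order of the clique. Over the $j$th strip the early strands run in a tube $U_j$ and the late strands in a tube $V_j$. By \eqref{order}, the tubes are arranged by height as
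\[
U_1<\dots<U_r<V_1<\dots<V_r .
\]
The tubes $V_j$ form a right-handed half twist. A left-handed full twist of all the late strands consists of a left-handed full twist inside each $V_j$, together with a left-handed full twist of the tubes about one another during which their cross-sections move by translations. The latter turns the right-handed half twist into a left-handed one, which has the same projection to $Q$ with all crossings changed.

So, after an isotopy above the tubes $U_j$, each $V_j$ lies over its own strip and contains one left-handed full twist, exactly as in the first diagram. Where the strips cross, the order of heights is now
\begin{equation}\label{nested}
U_1<\dots<U_r<V_r<\dots<V_1 .
\end{equation}
The tubes return to their old heights near the two sides of $Q$, where the strips are disjoint. Let $N_j$ be the ball over the $j$th strip that reaches from the bottom of $U_j$ to the top of $V_j$. By \eqref{nested}, the ball $N_j$ misses $U_i$ and $V_i$ for all $i<j$.

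\emph{Retraction.} In the first diagram, shrink the part lying over each branch, including its attaching balls, along the branch into a small box at the root. We claim that the same can be done in the second diagram, and that the boxes have the same contents.

We shrink all the branches of the team together, and deal with a gate of $B$ only after all the gates beyond it. Away from the rectangles the discs $B_i$ are disjoint, so there is no obstruction. When we reach a rectangle $Q$, everything beyond it in each of its $r$ branches has already been shrunk into a box at the right end of $N_j$. The ball $N_r$ meets no other branch, so we can pull the $r$th box through $N_r$, gathering $U_r$ and $V_r$ into it. After this $N_{r-1}$ meets no other branch, and we pull the next box through, and so on. Each of these moves acts on its own branch just as the corresponding move in the first diagram does. This proves the claim.

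The two diagrams are now the same diagram in the ball $T_0\times(0,1)$, slightly enlarged at the roots. This gives the required diffeomorphism.

\emph{The Chern class.} The map $H_1(\Sigma)\to H_1(\Sigma^\sharp)$ is injective, as one sees by intersecting with the cocores of the bands. Hence both $H_2(X)$ and $H_2(X^\sharp)$ are identified with the group of relations $\sum n_\gamma[\gamma]=0$ in $H_1(\Sigma)$, and the diffeomorphism respects this identification. The coefficient of the curve about a hole is determined by the signed number of strands pushed across that hole. So the coefficient of a shared hole is the sum of the coefficients of the $r$ holes it replaces.

Choose a nonsingular vector field on $\Sigma^\sharp$ and pull it back to $\Sigma$. These fields extend over the holes. Hence corresponding curves of the word have equal winding numbers, and the boundary of every hole has winding number one. Now apply (O4).
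\end{proof}

To apply the proposition to staged words, we must satisfy \eqref{order} at all stages simultaneously.

\begin{Lem}\label{schedule}
For all $\ell\ge0$ and $r\ge1$ there are a finite set $I$, partitions of $I$ into $k$-cliques of size $r$ for $k=1,\dots,\ell$, and distinct real numbers $t_{i,0}<\dots<t_{i,\ell}$, for $i\in I$, such that \eqref{order} holds with $E_k(i)=[t_{i,0},t_{i,k-1}]$ and $L_k(i)=[t_{i,k},t_{i,\ell}]$.
\end{Lem}

\begin{proof}
It suffices to find times in any totally ordered set that satisfy the required strict inequalities, since ties can then be broken arbitrarily. We use induction on $\ell$, taking a single index when $\ell=0$.

Let $I'$ be a solution for $\ell-1$, and rename its times $u(w,1)<\dots<u(w,\ell)$, for $w\in I'$. Let $M$ be larger than $r$ and than all these times. Put $I=(I')^r\times\{1,\dots,r\}$. For $i=(w_1,\dots,w_r;j)$ define elements of $\mathbb R^{r+1}$, ordered lexicographically, by
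\begin{align*}
t_{i,0}&=\big(u(w_r,1),\dots,u(w_1,1),\,j\big),\\
t_{i,k}&=\big(u(w_r,1),\dots,u(w_{j+1},1),\,u(w_j,k),\,M,\dots,M\big)\qquad(1\le k\le\ell).
\end{align*}
These increase with $k$.

A $1$-clique is obtained by fixing $w=(w_1,\dots,w_r)$ and letting $j$ run from $1$ to $r$. The times $t_{(w;j),0}$ increase with $j$ and precede $t_{(w;1),1}$. Also $t_{(w;j),\ell}<t_{(w;j+1),1}$, because the first $r-j$ entries agree and $u(w_j,\ell)<M$. This is \eqref{order} for $k=1$.

For $k\ge2$, a $k$-clique is obtained by fixing $j$ and all entries of $w$ except $w_j$, and letting $w_j$ run through a $(k-1)$-clique of $I'$. All times of its members agree in the first $r-j$ entries. The next entry of $t_{i,m}$ is $u(w_j,\max\{m,1\})$. So \eqref{order} follows from the corresponding inequalities for $I'$.
\end{proof}

\section{From Heegaard splittings to staged words}\label{heegaard}

In this section $M$ denotes a compact contact $3$-manifold with connected convex boundary $\partial M=R_+\cup_\Gamma R_-$. A \emph{standard handlebody} $H(C)$ is a standard neighbourhood of a connected Legendrian graph with ribbon $C$; both of its regions $R_\pm$ are copies of $C$. An \emph{exterior} in a closed contact manifold is the closure of the complement of a standard handlebody. Our arguments are symmetric in the two signs, so we may assume that, for the exterior of a graph on a page, $R_+$ faces the earlier pages.

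Contact $1$-handles are attached, and boundary connected sums $\natural$ are formed, at points of $\Gamma$. A boundary connected sum of exteriors is an exterior in the contact connected sum. Every $H(C)$ is an exterior in the standard $S^3$, since $C$ is a page of a supporting open book.

We recall three facts about bypasses \cite{gi1,ho1,ho2,eh}.

\begin{itemize}
\item[(C1)] If $S$ is a closed surface, any contact structure on $S\times[0,1]$ with convex boundary is obtained by finitely many bypass attachments.
\item[(C2)] Suppose that one half of an attaching arc cuts a half-disc from $R_\pm$, and that the remaining endpoint does not lie on this half-disc. Then the bypass either creates a contractible dividing curve or is trivial. Attaching a trivial bypass adds an invariant collar.
\item[(C3)] Let $A$ be an annulus about the meridian $c$ of an edge, in the boundary of the exterior of a Legendrian graph. It meets $\Gamma$ in two spanning arcs. Stabilizing the edge enlarges the exterior by one bypass. The attaching arc begins on one spanning arc, spirals once around $A$, and ends on the same spanning arc. The two signs of stabilization correspond to the two spanning arcs, and the spiral has the same handedness in both cases. The new dividing set is $\tau_c^{\epsilon}(\Gamma)$, where $\epsilon=\pm1$ is a universal sign.
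\end{itemize}

Any simple closed curve $c\subset\partial M$ that meets $\Gamma$ transversely in two points has a neighbourhood like $A$. We call the two bypasses modelled on (C3) the \emph{twisting bypasses along $c$}. They do not change the diffeomorphism type of $(\partial M,\Gamma)$. A twisting bypass is \emph{good} if neither of the arcs $c\cap R_\pm$ separates its component of $R_\pm$. We write $M\prec M'$ if $M'$ is obtained from $M$ by a finite sequence of good bypasses.

\begin{Lem}\label{good}
Suppose that $Y$ has a Heegaard splitting of even genus $h\ge2$, and let $\xi$ be a contact structure on $Y$. There is an integer $g\geq 0$ with the following property. For every $k\ge1$ there are a standard handlebody $H$ of genus $kh+g$ with connected dividing set, and an exterior $E$ in $k\xi$, such that $H\prec E$.
\end{Lem}

\begin{proof}
Choose disjoint Legendrian spines of the two handlebodies, each with one vertex. Since $h$ is even, we can choose the cyclic orders at the vertices so that both ribbons have connected boundary. Let $H_1$ be a standard neighbourhood of the first spine, and let $E_1$ be the exterior of the second. By (C1) there is a sequence $H_1=M_0,M_1,\dots,M_N=E_1$ of bypass attachments.

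A $1$-handle attached to one term of such a sequence can be carried along the whole sequence. Indeed, before passing to the next or the previous term, we slide its feet along the dividing set out of the disc or annulus in which the bypass is attached. The handle and the bypass are then attached in disjoint places. Twisting bypasses remain twisting, and good ones remain good. For the same reason, if the dividing sets are connected, then $M\prec M'$ implies $M\natural M''\prec M'\natural M''$.

We use $1$-handles to make the bypasses good, one after another. Draw an attaching arc horizontally, meeting three vertical dividing arcs at $p_1,p_2,p_3$. Attach a $1$-handle with one foot just above $p_1$ and the other just below $p_3$. The dividing arcs through $p_1$ and $p_3$ have the same direction. Hence the new dividing set contains an arc that goes up from $p_1$, runs over the handle, and arrives at $p_3$ from below. Its union with the attaching arc is a closed curve. An annular neighbourhood of this curve meets the dividing set in two spanning arcs, and the attaching arc spirals once around it. Interchanging ``above'' and ``below'' reverses the handedness of the spiral. So for one of the two choices the bypass becomes a twisting bypass. Now attach a second $1$-handle, with feet just beyond the two ends of one of the spanning arcs. This makes the bypass good.

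Finally, attach further $1$-handles until the dividing set of the first term is connected. Then all the dividing sets in the sequence are connected. Let $g$ be the total number of handles used. The dividing sets of $H_1$ and $E_1$ are connected, so on each of them all the feet can be slid into a short arc. The two ends of the new sequence are therefore $H_1\natural H(C)$ and $E_1\natural H(C')$, where $C$ and $C'$ have connected boundary and first Betti number $g$. Hence $C\cong C'$, and
\[
H_1\,\natural\, H(C)\ \prec\ E_1\,\natural\, H(C).
\]
The summand $H(C)$ can now be used again. Applying this relation $k$ times gives $(\natural^kH_1)\,\natural\, H(C)\prec(\natural^kE_1)\,\natural\, H(C)$, as required.
\end{proof}

The arcs $c\cap R_-$ of successive good bypasses may intersect in complicated ways, whereas gates have to be disjoint. We will correct this by inserting trivial bypasses, chosen by means of the next lemma.

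\begin{Lem}\label{arcs}
Let $F$ be a surface of genus $q\ge3$ with connected boundary. There are disjoint nonseparating arcs $d_0,\dots,d_{2q}$ in $F$, and points $x,y\in\partial F$ separating the endpoints of every $d_j$, with the following property. Let $\gamma_j$ be the union of $d_j$ and the boundary segment through $x$ that joins its endpoints. Then the twists $\tau_{\gamma_j}$ generate, as a monoid, the group $\mathcal G$ of isotopy classes of orientation preserving diffeomorphisms of $F$. Here isotopies may move the boundary.
\end{Lem}

\begin{proof}
View $F$ as the double cover of a disc, branched at the centre and at $2q$ points around it. The segments from the centre to these points lift to loops $\gamma_1,\dots,\gamma_{2q}$ based at a point $o$. Their ends have the cyclic order $1,\dots,2q,1',\dots,(2q)'$, and $F$ is a regular neighbourhood of their union.

Let $F_3$ be a neighbourhood of $\gamma_1\cup\gamma_2\cup\gamma_3$; it is a torus with two holes. Let $\gamma_0$ be the loop that leaves $o$ between $3$ and $4$, follows a component of $\partial F_3$ past the corners $(2',3')$ and $(1,2)$, and returns between $2q$ and $1'$. The sector between $4$ and $5$ still opens onto $\partial F$. Drag $o$ through this sector to the boundary, and separate the ends of the loops. We obtain disjoint arcs $d_j$ whose ends are in the order
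\[
5,\dots,2q,0',1',2',3',4'\ \big|\ 5',\dots,(2q)',1,2,3,0,4 .
\]
Put $x$ at the bar and $y$ outside this list. Each $d_j$ closes up through $x$ to the nonseparating curve $\gamma_j$.

The twists $\tau_{\gamma_1},\dots,\tau_{\gamma_{2q}}$ generate the image $\mathcal B\subset\mathcal G$ of the braid group on $2q+1$ strands. Their product in a suitable order has finite order, so they generate $\mathcal B$ as a monoid. The group $\mathcal B$ contains the twists about a chain of $2q$ curves whose first three members fill $F_3$. Together with $\tau_{\gamma_0}$, these are the Humphries generators of $\mathcal G$ \cite{fm}.

It remains to find $\tau_{\gamma_0}^{-1}$ in the monoid. The covering involution lies in $\mathcal B$ and takes $\gamma_0$ to the other component $\gamma_0'$ of $\partial F_3$. So $\tau_{\gamma_0'}$ is in the monoid. By the chain relation $\tau_{\gamma_0}\tau_{\gamma_0'}\in\mathcal B$, and the claim follows.
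\end{proof}

\begin{Prop}\label{staged}
Let $H$ be a standard handlebody of genus $m\ge6$ with connected dividing set. Suppose that $H\prec E$, where $E$ is an exterior in a closed contact manifold $(Z,\eta)$. Then $\eta$ is supported by the open book of a staged word on a surface $\Sigma$ with $b_1(\Sigma)=m+1$.
\end{Prop}

\begin{proof}
Let $F$ have genus $m/2$, and let $d_j,\gamma_j,x,y$ be as in Lemma~\ref{arcs}. Let $\Sigma$ be $F$ with a band attached at $x$ and $y$. If $M$ is a term of the sequence from $H$ to $E$, a \emph{marking} of $M$ is an orientation preserving diffeomorphism $\mu\colon F\to R_-$, up to isotopy. Let $\widehat M$ be $M$ with a $1$-handle attached at $\mu(x)$ and $\mu(y)$. Then $\mu$ identifies $\Sigma$ with the negative region of $\widehat M$.

Call a twisting bypass along $c$ \emph{adapted} to $\mu$ if $c\cap R_-=\mu(d_j)$ for some $j$, and the bypass is good when regarded as attached to $\widehat M$. After attaching it we use the marking $\tau_c^\epsilon\circ\mu$, which agrees with $\mu$ away from $c$.

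\emph{Changing the marking.} Let $c_j$ be the union of $\mu(d_j)$ and an arc in $R_+$ parallel to the segment of $\Gamma$ through $\mu(x)$. The latter arc separates $\mu(x)$ from $\mu(y)$, so it becomes nonseparating in $\widehat M$. Thus both twisting bypasses along $c_j$ are adapted.

In $\partial M$, one half of each of the two attaching arcs cuts a half-disc from $R_+$. The two spirals have the same handedness and begin at opposite ends of this half-disc, so for one of them the remaining endpoint lies outside the half-disc. A twisting bypass creates no contractible dividing curve. By (C2), this bypass is therefore trivial as a bypass on $M$. Attach it and identify the result with $M$. The curve $c_j$ is isotopic in $\partial M$ to $\mu(\gamma_j)$, so the marking has been replaced by $\mu\circ\tau_{\gamma_j}^\epsilon$. By Lemma~\ref{arcs}, adapted bypasses can change the marking to any other marking while leaving $M$ unchanged.

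All nonseparating arcs in $F$ are equivalent under $\mathcal G$, so each good bypass is adapted to some marking. We may therefore assume that $H=M_0,\dots,M_\ell=E$ is a sequence of marked manifolds, each obtained from the one before by an adapted bypass.

\emph{Constructing the word.} Choose disjoint arcs $a_1,\dots,a_\ell$ in $\Sigma$, where $a_k$ is parallel to the arc $d_j$ used by the $k$th bypass. Once the first $k$ of them have been made into gates, let $\Sigma_k$ be the copy of $\Sigma$ in the page that has been pushed across their $k$ holes. We prove the following by induction on $k$. There is a staged word with gates $a_1,\dots,a_k$ such that $\widehat M_k$ is the exterior of the Legendrian graph with ribbon $\Sigma_k$, placed on a page later than all the curves, and the marking is the identification of $\Sigma$ with $\Sigma_k$.

For $k=0$ take the empty word, since $\widehat M_0=H(\Sigma)$. Suppose that the assertion holds for some $k<\ell$. Adding curves of stage $k$ just before the page of the graph does not alter the marked exterior. It changes the gluing of the standard handlebody along $R_+$ by the corresponding product of twists. This product can be any mapping class of $\Sigma$ relative to the boundary, since twists about nonseparating curves generate.

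Let $c$ be the curve of the next bypass. Its two arcs are nonseparating and have the same endpoints. So some diffeomorphism $R_+\to R_-$ that is the identity on $\Gamma$ carries one to the other. Hence we can choose the curves of stage $k$ so that $c$ becomes the meridian of the edge dual to $a_{k+1}$. By (C3), the manifold $\widehat M_{k+1}$ is the exterior of the graph obtained by stabilizing this edge. By (O3), this stabilization is realized by making $a_{k+1}$ a gate, with the endpoint determined by the sign, and replacing $\Sigma_k$ with $\Sigma_{k+1}$. The ribbon changes only near $a_{k+1}$, so the markings agree. This completes the induction.

Finally, $\widehat M_\ell$ is the boundary connected sum of $E$ and a standard solid torus, so it is an exterior in $(Z,\eta)$. Any two ways of closing it up with a standard handlebody differ by a mapping class of $R_+$ relative to the boundary. A suitable choice of curves of stage $\ell$ therefore gives $(Z,\eta)$.
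\end{proof}

\section{Support norm versus Heegaard genus}

By (O2) the sequence $b(n\xi)$ is subadditive. Hence the limit
\[
\beta(\xi)=\lim_{n\to\infty}b(n\xi)/n
\]
exists, and $\beta(k\xi)=k\beta(\xi)$.

\begin{Prop}\label{mass}
If $\eta$ is supported by the open book of a staged word on a surface with first Betti number $m$, then $\beta(\eta)\le m+1$.
\end{Prop}

\begin{proof}
Let the word have $\ell$ gates. Extend the gates to a system of disjoint arcs that cuts the surface into discs, and choose a spanning tree of the dual graph. Cutting along parallel copies of the arcs not dual to edges of this tree presents the surface as a disc $B$, containing all the gates, with $m$ bands attached. For each band choose an \emph{auxiliary} curve that runs once over that band and over no other. Add these curves to the word at stage $0$. We will decide later which curves to perform surgery on.

Fix $r$, let $I$ be given by Lemma~\ref{schedule}, and let $n$ be a multiple of $|I|$. Attach $n$ copies of the surface to a disc $T_0$ along boundary arcs, and divide them into teams with disjoint time intervals. Rescale the times of Lemma~\ref{schedule} into each interval. Place the curves of stage $k$ in copy $i$ very close to $t_{i,k}$, keeping their order. Then (S1)--(S3) hold, and we obtain a shared page with
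\begin{equation}\label{massbound}
b_1(P^\sharp)\le n\Big(m+1+\frac{\ell}{r}\Big)+\ell|I| .
\end{equation}
We claim that the shared open book, with the auxiliary curves omitted, supports $n\eta$.

The manifold $\partial W^\sharp$ is a connected sum of copies of $S^1\times S^2$ with its tight contact structure. Make $\mathcal L^\sharp$ Legendrian by (O1). In the diagram of $\mathcal L$, the $n$ copies lie in disjoint balls, each containing both feet of the $1$-handles of that copy. By Proposition~\ref{share} there are corresponding spheres in the complement of $\mathcal L^\sharp$. Making them convex, we obtain a contact connected sum decomposition
\[
\partial W^\sharp=Z_1\#\cdots\#Z_n .
\]
Here $Z_j$ is a tight $\#^m(S^1\times S^2)$ that contains all the curves of the $j$th copy. Let $\eta_j$ be the result of the prescribed contact surgeries on the original curves in $Z_j$. The shared open book supports $\eta_1\#\cdots\#\eta_n$, so we have to show that $\eta_j\cong\eta$.

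Legendrian surgery on the auxiliary curves in $Z_j$ cancels its $1$-handles. It therefore gives a Stein fillable, hence standard, $S^3$. So $\eta_j$ is supported by the open book on $P^\sharp$ that has the twists at time $0$, the original twists of copy $j$, and the right-handed auxiliary twists of all the other copies.

We simplify this open book. The cocore of a band of any other copy meets just one twisting curve, in one point, so all these bands can be destabilized. The holes not used by copy $j$ can then be destabilized as well. The $j$th copy of $B$ is an embedded disc in $K$, and we isotope it to reach $\partial K$ at each remaining hole. What is left is the Murasugi sum, along this disc, of $(K,\psi)$ and the open book of the given staged word. By (O2) it supports $\eta$. This proves the claim.

Now divide \eqref{massbound} by $n$, and let first $n$ and then $r$ tend to infinity.
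\end{proof}

\begin{Thm}\label{main}
For every closed, connected contact $3$-manifold $(Y,\xi)$,
\[
\lim_{n\to\infty}\frac{\sn(n\xi)}{n}=\Hg(Y).
\]
\end{Thm}

\begin{proof}
The limit equals $\beta(\xi)$. A page with first Betti number $m$ gives a Heegaard splitting of genus $m$, and Heegaard genus is additive \cite{ha}. Hence $\beta(\xi)\ge\Hg(Y)$.

Suppose that $Y$ has a Heegaard splitting of even genus $h\ge2$. Lemma~\ref{good} and Propositions~\ref{staged} and~\ref{mass} give
\[
k\beta(\xi)=\beta(k\xi)\le kh+g+2
\]
for all $k\ge3$, with $g$ independent of $k$. Hence $\beta(\xi)\le h$.

Apply this conclusion to $k\xi$. Its underlying manifold has a splitting of positive even genus at most $k\Hg(Y)+2$. Therefore $k\beta(\xi)\le k\Hg(Y)+2$ for all $k$, and the theorem follows.
\end{proof}

In particular, $b(n\xi)<n\,b(\xi)$ for all large $n$ unless $b(\xi)=\Hg(Y)$. In the following example two summands already suffice. The verification does not use the preceding sections.

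\begin{Ex}\label{small}
Let $\xi$ be the tight contact structure on $L(3,1)$, which is unique up to isomorphism. A tight structure with annular pages lives on some $L(n,n-1)$, so $b(\xi)=2$. We show that $b(\xi\#\xi)\le3$.

On a torus with two holes, let $u,v,w$ be the twists about a chain of three curves, and let $\delta_1,\delta_2$ be the boundary twists. The chain relation can be written as $\delta_1\delta_2=uvw^2vu\,(vw)^3$. Hence
\[
\phi=\delta_1^2\delta_2(vw)^{-4}=\delta_1\,u\,(vw)(wvu)(vw)^{-1}
\]
is a product of five right-handed twists.

Cut the manifold of this open book along the torus swept out by the boundary $d$ of the one-holed torus supporting $v$ and $w$. Let $t$ be the class of the time circle, and orient $d$ as a boundary component of the complementary pair of pants. The piece containing the binding is a solid torus with meridian $3t-2d$. The other piece is Seifert fibred over the disc with two singular fibres of order three. Since $(vw)^{-12}=\tau_d^{-2}$, its regular fibre is also $3t-2d$. The manifold is therefore a connected sum of two lens spaces of order three.

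The five twists give a Stein filling with $b_2=2$, which splits as a boundary connected sum \cite{eli}. Stein fillings of $L(3,1)$ have $b_2=1$, and those of $L(3,2)$ have $b_2=2$ \cite{li}. So both summands are $L(3,1)$, and $\phi$ supports $\xi\#\xi$.
\end{Ex}

\section{Planar Milnor open books}

Consider a rational surface singularity. Let $E_v$ be the exceptional curves of its minimal resolution, with $E_v^2=-a_v\le-2$, and let $\deg v$ be the valence of $v$ in the resolution tree. By \cite[Theorem~1.2]{ggp}, the canonical contact structure of a normal surface singularity is planar exactly when the singularity is rational and $a_v\ge\deg v$ for all $v$. This class includes all lens spaces. For such a singularity the minimal Milnor open book is planar and has $\sum_v(a_v-\deg v)$ binding components \cite{bo}.

\begin{Thm}\label{binding}
If the canonical contact structure of a normal surface singularity is planar, then $\bn(\can)=\Mb(\can)$.
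\end{Thm}

\begin{proof}
Put $\mu=\Mb(\can)$ and $D=\sum_vE_v$. Then $D^2=-\mu$, and adjunction gives $\langle c_1,D\rangle=2-\mu$. Consider any planar open book supporting $\can$, and regard its page as a disc with holes. The minimal resolution deforms to a Stein filling \cite{bd}. By Wendl's theorem \cite{we}, this filling is deformation equivalent to a Lefschetz fibration with the given page, whose vanishing cycles $\gamma_j$ each enclose at least one hole.

Orient the $\gamma_j$ counterclockwise, and write $D$ as a relation $\sum n_j[\gamma_j]=0$. By \cite[Section~2]{ggp} we have $D^2=-\sum n_j^2$ and $\langle c_1,D\rangle=\sum n_j$. Thus $\sum n_j(n_j+1)=2$. So one coefficient is $1$ or $-2$, and all the others are $0$ or $-1$. A nontrivial relation among the $[\gamma_j]$ has coefficients of both signs. Hence one coefficient is $1$, and exactly $\mu-1$ are $-1$.

One vanishing cycle is therefore homologous to the sum of $\mu-1$ others, and it encloses at least $\mu-1$ holes. The page has at least $\mu$ boundary components.
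\end{proof}

\section{Milnor versus support norm}

\begin{Thm}\label{norm}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
\sn(\can)\le\varepsilon\Mn(\can)+C_\varepsilon
\]
for every rational surface singularity whose minimal resolution graph is a chain or a star with three legs. Moreover, there is a constant $C$ such that $\sn(\can)\le Cp^{2/3}$ on $L(p,1)$, for all $p\ge2$.
\end{Thm}

\begin{proof}
Put $s=\sum_v(a_v-2)$. Let $Z=\sum m_vE_v$ be the fundamental cycle, and let $n_v=-Z\cdot E_v\ge0$. The formula for the page of the minimal Milnor open book (see \cite{bo}) gives
\[
\Mn(\can)=\sum_v(\deg v-2+n_v)m_v=\sum_v(a_v-2)m_v+\sum_vn_v(m_v-1)\ge s .
\]
So it suffices to bound $b(\can)$ in terms of $s$.

\emph{Recognizing $\can$.} On the links in question, every tight contact structure comes from a Legendrian realization of the plumbing diagram \cite{gi1,ho1,wu,gh}. Different rotation numbers give different nonzero Ozsv\'ath--Szab\'o invariants \cite{pl}, and the link is an $L$-space \cite{ne}. Hence a tight structure is determined by its $\mathrm{Spin}^c$ structure. Since the plumbing is simply connected, any Stein domain diffeomorphic to it with $\langle c_1,E_v\rangle=2-a_v$ for all $v$ has boundary $\can$.

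We build such a domain from a rolled-up diagram, as in \cite{eo2}. Split the star into three chains: the centre followed by the first leg, and the other two legs. Take a Legendrian unknot $\Lambda_1$ with two meridians $\Lambda_2,\Lambda_3$, all with Thurston--Bennequin invariant $-1$, oriented so that each meridian links $\Lambda_1$ positively. If the graph is a chain, use only $\Lambda_1$.

For the $j$th chain, begin with $\Lambda_j$ as the \emph{current knot} and go through the vertices in order. At the vertex $v$, stabilize the current knot negatively $a_v-2$ times, attach a Stein handle along it, and take its Legendrian push-off as the new current knot. Sliding each handle over its predecessor shows that the resulting domain $X$ is the plumbing, with $\langle c_1,E_v\rangle=2-a_v$. There are $s$ stabilizations in all.

\emph{A word made of blocks.} The link $\bigcup\Lambda_j$ lies on a page of a fixed Lefschetz fibration on the $4$-ball, with page framing equal to contact framing \cite{ao,pl}. Its linking matrix for this framing is nonsingular, so its components are homologically independent on the page. Every complementary region therefore meets the boundary. So there are disjoint proper arcs $\lambda_j$ such that $\lambda_j$ meets the link in a single point, lying on $\Lambda_j$.

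We carry out the construction of $X$ on the page, always appending twists at the end of the word. Stabilizations are made by (O3) and handles are attached by (O1). We also use the following operation, which we call a \emph{transfer}. Let $\alpha$ be the current curve and $\lambda$ a proper arc that meets it once. Attach a band at the ends of $\lambda$, so that $\lambda$ closes up to a curve $\alpha'$. Append the twist about $c=\tau_{\alpha'}(\alpha)$, and take $\alpha'$ as the current curve. Since $c$ runs once over the new band, this is a positive stabilization. Since $\tau_c(\alpha')=\alpha$, the curve $\alpha'$ after this twist represents the same Legendrian knot as $\alpha$ before it. So transfers do not change $X$.

For the first transfer on the $j$th chain we use the arc $\lambda_j$. All later transfers and all gates use disjoint cocores of the most recently attached band. Fix $\ell\ge1$. On each chain, make a pair of transfers at the start, and another pair immediately after every $\ell$th stabilization. There are at most $2(s/\ell+3)$ transfers.

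A \emph{block} consists of the curves appended from the second transfer of one pair up to and including the first transfer of the next pair, or up to the end of the chain. We do not count the curves about the holes. The initial word, together with the first transfer of each chain, forms one more block. Thus the blocks are the vertices of a tree. Apart from the initial one, each block is supported in at most three consecutive annuli created by transfers, and blocks that are not adjacent in the tree have disjoint supports. Because the graph is a tree, any two orderings of the blocks are related by cyclic permutations and by interchanges of consecutive blocks with disjoint supports. So we may reorder the blocks without changing the Lefschetz fibration.

\emph{Sharing.} Call a block \emph{full} if it has $\ell$ gates. These gates lie in a rectangle of one annulus, which meets the curves of no other block. Regard this rectangle as a branch, with a root at one end and the foot of a band at the other. We choose the ends and the positions of the gates so that all these branches are copies of one model.

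Fix $r$, and take $I$ from Lemma~\ref{schedule}. Colour the tree of blocks with two colours, so that adjacent blocks have different colours. Form as many teams as possible, each consisting of $|I|$ full blocks of one colour. At most $2|I|+3$ blocks with gates are left over. Their holes are regarded as part of the surface $\Sigma$, and the twists about these holes as ordinary members of the word. Then
\[
b_1(\Sigma)\le C_0+2s/\ell+(2|I|+3)\ell ,
\]
where $C_0$ is an absolute constant.

Reorder the blocks so that each team is consecutive. The blocks of a team have disjoint supports, so they can be interleaved at will. In the $i$th block of a team, place the curves that have been pushed across $k$ holes close to the time $t_{i,k}$. Now (S1)--(S3) hold with $n\le s/\ell$. By Proposition~\ref{share}, the shared open book bounds a Stein domain diffeomorphic to $X$ with the same Chern class, so it supports $\can$. By \eqref{count},
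\begin{equation}\label{final}
b(\can)\le\frac{3s}{\ell}+\frac{s}{r}+3\ell\,(|I|+1)+C_0 .
\end{equation}
Taking $\ell=r\ge4/\varepsilon$ proves the first assertion.

For $L(p,1)$ we have $s=p-2$, and the only Stein handle is attached at the very end. A full block therefore has just two curves, one early at all of its gates and one late at all of them. In place of Lemma~\ref{schedule} we can take $I=\{1,\dots,r\}$, use the single clique $(1,\dots,r)$ for every $k$, and give the two curves of block $i$ the times $i$ and $r+i$. So \eqref{final} holds with $|I|=r$. Taking $\ell=r=\lceil p^{1/3}\rceil$ proves the second assertion.
\end{proof}

\begin{Cor}
Every lens space satisfies $\bn(\can)=\Mb(\can)$, and every lens space with sufficiently large Milnor norm satisfies $\sn(\can)<\Mn(\can)$. On $L(p,1)$,
\[
2\sg(\can)+\bn(\can)-2-\sn(\can)=p-O(p^{2/3}).
\]
\end{Cor}

\section{Final Remarks}

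1) Let $f$ be an invariant with $f(\xi)\le\sn(\xi)+1$ and $f(\xi\#\xi')\ge f(\xi)+f(\xi')$, defined on any class of contact manifolds that is closed under connected sum, for instance the tight or the Stein fillable ones. Theorem~\ref{main} gives $f(\xi)\le\Hg(Y)$. So a lower bound for the support norm that improves on the Heegaard genus cannot be superadditive.

2) We have not proved that $\sn(\can)$ is unbounded on the lens spaces $L(p,1)$, and we do not claim that the exponent $2/3$ is optimal. It would be interesting to find the true order of growth.

3) The convergence given by our proof of Theorem~\ref{main} is very slow. The set $I$ of Lemma~\ref{schedule} is doubly exponential in $\ell$, and $\ell$ depends on the contact structure. We obtain no rate that is uniform in $\xi$.

4) By Theorem~\ref{binding}, any open book for $\can$ on a lens space whose norm is smaller than the Milnor norm has positive genus. On these manifolds the complex representative is a minimizer among planar open books, and the savings of Theorem~\ref{norm} appear only when the genus is allowed to grow.

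\end{document}
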